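# A short proof of the count of critical points of the Kirchhoff–Routh function in a domain with a small hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladiali, Grossi, Luo and Yan determined the number, location and nondegeneracy of the critical points of the two-point Kirchhoff–Routh function in a planar domain with a small hole. We give a short proof of their classification. A change of variables writes the function as a quadratic polynomial in a logarithmic radius, plus a smooth function independent of the size of the hole, plus a negligible error. All cases in which both points approach the hole then follow from one Taylor polynomial of degree two. The argument also gives the Morse indices and corrects a few clauses of the original statements.

## 1. Introduction and main results

For a smooth bounded domain $D\subset\mathbb R^2$, write the Dirichlet Green function of $-\Delta$ as
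$$G_D(x,y)=-\frac1{2\pi}\ln|x-y|-H_D(x,y),$$
and let $\mathcal R_D(x)=H_D(x,x)$ be the Robin function. Given $\Lambda_1,\Lambda_2>0$, the Kirchhoff–Routh function is
$$\mathcal{KR}_D(x,y)=\Lambda_1^2\mathcal R_D(x)+\Lambda_2^2\mathcal R_D(y)-2\Lambda_1\Lambda_2G_D(x,y),\qquad x\ne y.$$
Its critical points are the equilibria of two point vortices. They also locate two-peak solutions of the Gel'fand and Lane–Emden problems. Two facts are known about convex domains.

**Theorem A** ([7]). *If $D$ is convex, $\mathcal{KR}_D$ has no critical point.*

**Theorem B** ([1], see also [9]). *If $D$ is convex, then $\mathcal R_D$ is convex and has a single critical point, which is a nondegenerate minimum.*

In contrast, critical points exist when $D$ has a hole [2, 4]. Fix a smooth bounded domain $\Omega$ and $P\in\Omega$, and set $\Omega_\varepsilon=\Omega\setminus\overline{B(P,\varepsilon)}$, with $\varepsilon$ small. After studying $\mathcal R_{\Omega_\varepsilon}$ in [5], Gladiali, Grossi, Luo and Yan counted the critical points of $\mathcal{KR}_{\Omega_\varepsilon}$ in [6]. Their proof expands the gradient to successive orders and, case by case, estimates $4\times4$ Jacobians and compares degrees.

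We reprove their theorems on critical points by one reduction, using no result of [5, 6]. Apart from textbook facts we need only Theorem B, and only in Section 4.2. Remark 1.8 lists the clauses of [6] that need correction.

Throughout,
$$a=\frac{\Lambda_1}{\Lambda_1+\Lambda_2},\quad b=1-a,\quad \tau=\frac ab,\quad \beta=ab=\frac{\tau}{(1+\tau)^2},\quad C_\tau=\tau^{b}e^{-2\pi(1-\beta)\mathcal R_\Omega(P)}.$$

**Proposition 1.1.** *Suppose that critical points of $\mathcal{KR}_{\Omega_\varepsilon}$ converge to $(x_0,y_0)$ along a sequence $\varepsilon\to0$. Then $x_0,y_0\notin\partial\Omega$, and one of the following holds.*

- *Type I: the points $x_0,y_0,P$ are distinct and $\nabla\mathcal{KR}_\Omega(x_0,y_0)=0$.*
- *Type II: $x_0=P\ne y_0$ and $\nabla_y\mathcal{KR}_\Omega(P,y_0)=0$, or the same holds with $x$ and $y$ exchanged.*
- *Type III: $x_0=y_0=P$.*

The local counts below hold in a small fixed neighbourhood of the limit point, for all small $\varepsilon$.

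### 1.1. Critical points of type I

**Theorem 1.2.** *Near each nondegenerate critical point $(x_0,y_0)$ of $\mathcal{KR}_\Omega$ with $x_0,y_0\neq P$, the function $\mathcal{KR}_{\Omega_\varepsilon}$ has exactly one critical point. It is nondegenerate and tends to $(x_0,y_0)$.*

### 1.2. Critical points of type II

In the next statement, subscripts denote derivatives of $\mathcal{KR}_\Omega$ at $(P,y_0)$, where $y_0\ne P$.

**Theorem 1.3.** *Suppose that $\mathcal{KR}_y=0$ and that $\mathcal{KR}_{yy}$ is invertible, with $m_0$ negative eigenvalues.*

*(i) If $\mathcal{KR}_x\ne0$, there is exactly one critical point near $(P,y_0)$. It is nondegenerate, with Morse index $m_0+1$. Moreover $y_\varepsilon\to y_0$ and*
$$x_\varepsilon-P=r_\varepsilon\Big(\frac{\mathcal{KR}_x}{|\mathcal{KR}_x|}+o(1)\Big),\qquad\text{where }\ \frac{\ln r_\varepsilon}{r_\varepsilon\ln\varepsilon}=\frac{\pi|\mathcal{KR}_x|}{\Lambda_1^2}.$$

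*(ii) Suppose that $(P,y_0)$ is a nondegenerate critical point of $\mathcal{KR}_\Omega$, and that*
$$\mathbf M_0=\mathcal{KR}_{xx}-\mathcal{KR}_{xy}\mathcal{KR}_{yy}^{-1}\mathcal{KR}_{yx}$$
*has eigenvalues $\lambda_1<\lambda_2$, with unit eigenvectors $\nu_1,\nu_2$. Then near $(P,y_0)$ there are exactly two critical points for each positive $\lambda_i$, and no others. They are nondegenerate, with Morse index $m_0+i-1$, and*
$$x_\varepsilon-P=r_\varepsilon(\pm\nu_i+o(1)),\qquad\text{where }\ \frac{\ln r_\varepsilon}{r_\varepsilon^2\ln\varepsilon}=\frac{\pi\lambda_i}{\Lambda_1^2},$$
$$y_\varepsilon-y_0=-\mathcal{KR}_{yy}^{-1}\mathcal{KR}_{yx}(x_\varepsilon-P)+O(r_\varepsilon^2).$$

Let $d=\operatorname{dist}(P,\partial\Omega)$.

**Theorem 1.4.** *Let $\Omega$ be convex, and let $Q$ be the minimum point of $\mathcal R_\Omega$. If $|P-Q|$ is small, there is no critical point of type II. If $d$ is small, there are exactly four, all nondegenerate.*

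*Two of them tend to points $(P,y_1(P))$ and $(P,y_2(P))$, and have Morse indices $2$ and $1$ respectively. As $d\to0$, we have $|y_1(P)-P|\to0$ and $y_2(P)\to Q$. The other two satisfy the same statements with $x$ and $y$ exchanged.*

**Theorem 1.5.** *Let $\Omega$ be a disc of radius $R$. There are $d_1,d_2\in(0,R)$, equal when $\Lambda_1=\Lambda_2$, with the following property. The number of type II critical points with $x_\varepsilon\to P$ is zero for $d>d_1$ and two for $d<d_1$. The same holds for $y_\varepsilon\to P$, with $d_2$ in place of $d_1$. These points have the properties listed in Theorem 1.4.*

### 1.3. Critical points of type III

**Theorem 1.6.** *For every $\Omega$ and $P$, the following hold.*

1. *Every type III critical point satisfies $|x_\varepsilon-P|=(C_\tau+o(1))\varepsilon^\beta$ and $|y_\varepsilon-P|=(C_\tau/\tau+o(1))\varepsilon^\beta$. None is a local minimum.*
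2. *There are at least two such points. If they are all isolated, the gradient has index $-1$ at one of them and $+1$ at another.*
3. *For fixed small $\varepsilon$, every sufficiently small $C^1$ perturbation of $\mathcal{KR}_{\Omega_\varepsilon}$ has at least two critical points.*

The main result is the exact count. With all derivatives taken at $(P,P)$ or $P$, put
$$\widetilde{\mathbf M}=\nabla_x^2H_\Omega-3\pi\nabla\mathcal R_\Omega\otimes\nabla\mathcal R_\Omega,\qquad
\overline{\mathbf M}=(\tau^4+\tau^2+1)\nabla_x^2H_\Omega+(\tau^2-1)^2\nabla_x\nabla_yH_\Omega .$$

**Theorem 1.7.** *In each of the following cases, the type III critical points are nondegenerate and correspond bijectively to the listed unit vectors $\nu$.*

1. *$\Lambda_1\ne\Lambda_2$ and $\nabla\mathcal R_\Omega(P)\ne0$: the **two** vectors $\pm\nabla\mathcal R_\Omega(P)/|\nabla\mathcal R_\Omega(P)|$.*
2. *$\Lambda_1=\Lambda_2$ and $\widetilde{\mathbf M}$ has distinct eigenvalues: its **four** unit eigenvectors.*
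3. *$\nabla\mathcal R_\Omega(P)=0$ and $\overline{\mathbf M}$ has distinct eigenvalues: its **four** unit eigenvectors.*

*With $\ell=C_\tau\varepsilon^\beta/a$, the point corresponding to $\nu$ is*
$$x_\varepsilon=P+a\,r_\nu\nu+O(\varepsilon^{2\beta}),\qquad y_\varepsilon=P-b\,r_\nu\nu+O(\varepsilon^{2\beta}),\tag{1.1}$$
*where*
$$r_\nu=\ell-\pi(a^3-b^3)\big(\nabla\mathcal R_\Omega(P)\cdot\nu\big)\,\ell^2|\ln\varepsilon| .$$
*In particular $r_\nu=\ell$ in cases 2 and 3. Half of the points have Morse index $1$, and half have Morse index $2$. If $\Lambda_1=\Lambda_2$, exchanging $x$ and $y$ replaces $\nu$ by $-\nu$, so there are two points up to this exchange.*

*If $\Omega$ is a disc centred at $P$, the type III critical points form a single rotation orbit. The Hessian is nondegenerate transversally to this orbit, and $x_\varepsilon,y_\varepsilon$ lie on opposite rays from $P$.*

For equal weights, antipodality in an annulus goes back to [8].

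**Remark 1.8.** Theorems 1.2–1.7 cover Theorems 1.4, 1.7, 1.9, 1.10, 1.13, 1.16, 1.17, 1.19 and 1.21 of [6], with the following corrections.

- Theorem 1.13 of [6] asserts that one of the points is a local minimum. The minimum found there is only a minimum among collinear configurations. The relative angle of the two vortices is a negative direction.
- The remainder $O(\varepsilon^{2\beta})$ in Theorem 1.16 of [6] must be $O(\varepsilon^{2\beta}|\ln\varepsilon|)$. Formula (1.1) gives the missing term, which also appears in Section 7.2 of [6].
- Theorem 1.21 of [6] counts two orbits in the annulus when $\Lambda_1\neq\Lambda_2$. The two configurations differ by a rotation through $\pi$.
- The indices $+1,-1$ in Theorems 1.7 and 1.9 of [6] are those of the full gradient. The partial gradients have indices $-1,+1$.
- The formula for $|x_\varepsilon-P|$ in Theorem 1.10 of [6] is to be read asymptotically, as in Proposition 5.2 there.

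Section 2 contains the two tools, and Section 3 locates the critical points. Section 4 treats type II. Sections 5 and 6 treat type III and do not depend on Section 4. The Appendix proves the expansion of the Green function.

## 2. Outline of the proofs and two tools

Identify $\mathbb R^2$ with $\mathbb C$ and, except in Section 4.2, take $P=0$. Set
$$g=2\pi G_\Omega,\quad h=2\pi H_\Omega,\quad \rho=2\pi\mathcal R_\Omega,\quad u=g(\cdot,0),\quad L=-\ln\varepsilon-\rho(0).$$
Let $K$ and $K_\varepsilon$ be $\mathcal{KR}_\Omega$ and $\mathcal{KR}_{\Omega_\varepsilon}$ multiplied by $2\pi/(\Lambda_1+\Lambda_2)^2$. Thus
$$K=2\beta\ln|x-y|+W,\qquad W=a^2\rho(x)+b^2\rho(y)+2\beta h(x,y).$$
Define $U=au(x)+bu(y)$ and
$$\begin{aligned}J&=-a^2\ln\Big(1-\frac{\varepsilon^2}{|x|^2}\Big)-b^2\ln\Big(1-\frac{\varepsilon^2}{|y|^2}\Big)-2\beta\ln\Big|1-\frac{\varepsilon^2}{x\bar y}\Big|\\&=\sum_{n\ge1}\frac{\varepsilon^{2n}}n\,|ax^{-n}+by^{-n}|^2.\end{aligned}\tag{2.1}$$

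**Proposition 2.1.** *For $x,y\in\Omega_\varepsilon$ we have $0<U\le CL$ and*
$$K_\varepsilon=K+\frac{U^2}L+J+E,\qquad |x||\nabla_xE|+|y||\nabla_yE|\le C\varepsilon .\tag{2.2}$$
*If $x,y$ lie in a fixed compact subset of $\Omega$ and $|x|,|y|\ge2\sqrt\varepsilon$, then*
$$|x|^i|y|^j\,|\nabla_x^i\nabla_y^j(J+E)|\le C_{ij}\,\varepsilon\qquad(i,j\ge0).\tag{2.3}$$

So the hole acts mainly through $U^2/L$. The idea is to use $U$ itself as a coordinate. For types II and III we choose coordinates $(\xi,\eta)\in\mathbb C^2$, independent of $\varepsilon$, in which $U$ is an affine function of $\ln|\xi|$. We then eliminate $\eta$ and $\arg\xi$, and are left with a monotone equation in one variable.

Write $\xi=r\nu$, $r=e^t$ and $\nu=e^{i\theta}$. The symbol $\mathcal O(r^m)$ denotes a function which, together with each of its derivatives in $(t,\theta,\eta)$, is $O(r^m)$ uniformly in $\varepsilon$. For a symmetric matrix $A$, write $A[z]=Az\cdot z$.

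We use the classical finite-dimensional Lyapunov–Schmidt reduction. Suppose that the equation $\nabla_\eta F=0$ defines a graph on which $\nabla_\eta^2F$ is invertible. Then the critical points of $F$ are those of its restriction to the graph. At such a point, the Hessian of $F$ is congruent to the direct sum of $\nabla^2_\eta F$ and the Hessian of the restriction. By the splitting lemma, if the point is isolated, the indices of the two gradients differ by the factor $\operatorname{sign}\det\nabla_\eta^2F$.

**Lemma 2.2.** *Suppose that, for $(\xi,\eta)$ near $0$ and $r\ge\varepsilon^{1/3}$,*
$$F_\varepsilon=\varphi_\varepsilon(t)+S(\xi,\eta)+\mathcal O(r^3),\tag{2.4}$$
*where $\varphi_\varepsilon$ and $S$ are smooth and $S$ is independent of $\varepsilon$. With derivatives taken at $0$, assume that $S_\eta=0$ and that $S_{\eta\eta}$ is invertible, with $m_0$ negative eigenvalues. Put*
$$v=S_\xi,\qquad M=S_{\xi\xi}-S_{\xi\eta}S_{\eta\eta}^{-1}S_{\eta\xi}.$$
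*Then there are $\delta,\delta'>0$, independent of $\varepsilon$, such that the following hold for $|\eta|\le\delta$ and $\varepsilon^{1/3}\le r\le\delta'$.*

*(1) The matrix $\nabla_\eta^2F_\varepsilon$ is invertible, with $m_0$ negative eigenvalues. The equation $\nabla_\eta F_\varepsilon=0$ defines a graph $\eta=-S_{\eta\eta}^{-1}S_{\eta\xi}\xi+\mathcal O(r^2)$, on which $F_\varepsilon$ equals*
$$\widetilde F_\varepsilon(t,\theta)=\varphi_\varepsilon(t)+S(0)+r\,v\cdot\nu+\tfrac12r^2M[\nu]+\mathcal O(r^3).\tag{2.5}$$

*(2) If $v\ne0$, let $k=1$ and $\Pi(\theta)=v\cdot\nu$. If $v=0$ and $M$ has distinct eigenvalues, let $k=2$ and $\Pi(\theta)=\frac12M[\nu]$. In either case, let $\theta_1,\dots,\theta_{2k}$ be the critical points of $\Pi$. Then $\partial_\theta\widetilde F_\varepsilon=0$ consists of $2k$ graphs $\theta=\theta_j+\mathcal O(r)$. The restriction $\psi_j(t)$ of $\widetilde F_\varepsilon$ to the $j$-th graph satisfies*
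$$\psi_j'=\varphi_\varepsilon'+k\,\Pi(\theta_j)\,r^k+\mathcal O(r^{k+1}).\tag{2.6}$$
*The critical points of $F_\varepsilon$ correspond bijectively to the zeros of the functions $\psi_j'$. A zero with $\psi_j''>0$ gives a nondegenerate critical point. Its Morse index is $m_0$ if $\theta_j$ minimizes $\Pi$, and $m_0+1$ if $\theta_j$ maximizes $\Pi$.*

*Proof.* For small $r$ and $|\eta|$, the matrix $\nabla^2_\eta F_\varepsilon$ is uniformly close to $S_{\eta\eta}$. Also $\nabla_\eta F_\varepsilon(t,\theta,0)=\mathcal O(r)$. Choose $\delta$ small, and then $\delta'$ small. The map $\eta\mapsto\eta-S_{\eta\eta}^{-1}\nabla_\eta F_\varepsilon$ is then a contraction of $\{|\eta|\le\delta\}$.

By implicit differentiation, its fixed point $\eta_\varepsilon(t,\theta)$ is $\mathcal O(1)$. The identity
$$\Big(\int_0^1\nabla_\eta^2F_\varepsilon(t,\theta,s\eta_\varepsilon)\,ds\Big)\eta_\varepsilon=-\nabla_\eta F_\varepsilon(t,\theta,0)$$
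improves this to $\eta_\varepsilon=\mathcal O(r)$. Taylor's formula for $\nabla_\eta S$ gives $S_{\eta\xi}\xi+S_{\eta\eta}\eta_\varepsilon=\mathcal O(r^2)$, and Taylor's formula for $S$ gives (2.5).

For (2), note that $r^{-k}\partial_\theta\widetilde F_\varepsilon=\Pi'(\theta)+\mathcal O(r)$ and that $\Pi'$ has exactly $2k$ zeros, all simple. After decreasing $\delta'$, there are no solutions away from these zeros. The preceding argument gives one graph $\theta=\theta_j+\mathcal O(r)$ near each of them, on which $\partial_\theta^2\widetilde F_\varepsilon$ has the sign of $\Pi''(\theta_j)$. Substitution gives (2.6). The remaining assertions follow from the reduction principle, applied first to $\eta$ and then to $\theta$. ∎

## 3. Necessary conditions and the critical points of type I

We prove Proposition 1.1 together with the following rough bounds.

**Lemma 3.1.** *Along a sequence of critical points of type II with $x\to0$, we have $|x|=\varepsilon^{o(1)}$. Along a sequence of type III,*
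$$\frac{x}{x-y}\to a,\qquad \frac UL\to\beta.$$

*Proof of Proposition 1.1 and Lemma 3.1.* The quantity $\mu=U/L$ is positive and bounded. By (2.1) and (2.2),
$$|\nabla_y(K_\varepsilon-K)|\le C(\mu+\varepsilon)\quad\text{if $y$ stays away from }0,\tag{3.1}$$
and likewise for $x$.

*Step 1: the outer boundary.* Suppose that $x_0$ lies on a component $\Gamma$ of $\partial\Omega$. Let $f$ map the side of $\Gamma$ in the Riemann sphere that contains $\Omega$ conformally onto the upper half-plane, with $f(x_0)=0$. Near $x_0$ it is smooth up to $\Gamma$, with $f'\ne0$ [11, Chapter 3]. With $X=f(x)$ and $Y=f(y)$, write
$$g(x,y)=\ln\Big|\frac{X-\bar Y}{X-Y}\Big|+\gamma(x,y).$$
The symmetric function $\gamma$ is harmonic in $x$ and vanishes for $x\in\Gamma$. For $y$ near $x_0$, its values for $x\in\partial\Omega\setminus\Gamma$ have bounded $y$-gradient. By the maximum principle and symmetry, $\nabla\gamma$ is bounded near $(x_0,x_0)$.

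Hence, modulo functions with bounded gradient there, $\rho(x)=-\ln\operatorname{Im}X$ and
$$K=-a^2\ln\operatorname{Im}X-b^2\ln\operatorname{Im}Y+2\beta\ln|X-Y|-2\beta\ln|X-\bar Y|.$$
In particular $|\nabla\rho|\to\infty$ at $\partial\Omega$. If $y_0\neq x_0$, then $\nabla_xg$ stays bounded, so $|\nabla_xK|\to\infty$. If $y_0=x_0$, the derivative of $K$ under simultaneous upward translation of $X$ and $Y$ is at most $C-a^2/\operatorname{Im}X$, which tends to $-\infty$. Both conclusions contradict (3.1). Thus $x_0\in\Omega$, and likewise $y_0\in\Omega$.

*Step 2: neither limit is $0$.* Here $\mu\to0$, so $\nabla K\to0$ by (3.1). This excludes $x_0=y_0$ and gives type I.

*Step 3: one limit is $0$.* Let $D_x=2x\partial_x$, where $\partial_x$ is the Wirtinger derivative. For real $F$ we have $\operatorname{Re}D_xF=x\cdot\nabla_xF$. If $x\to0$, the equation $D_xK_\varepsilon=0$ gives
$$\frac{2\beta x}{x-y}-2a\mu+D_xJ=o(1),\qquad D_xJ=-\frac{2a^2\varepsilon^2}{|x|^2-\varepsilon^2}-\frac{2\beta\varepsilon^2}{x\bar y-\varepsilon^2}.\tag{3.2}$$
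If $y_0\ne0$, this says that $\mu+a\varepsilon^2/(|x|^2-\varepsilon^2)\to0$. Both terms are positive, so $\mu\to0$. Therefore $|x|=\varepsilon^{o(1)}$, and (3.1) gives $\nabla_yK(0,y_0)=0$.

*Step 4: both limits are $0$.* Add (3.2) to its counterpart for $y$ and take real parts:
$$2\beta-2\mu+(x\cdot\nabla_x+y\cdot\nabla_y)J=o(1).\tag{3.3}$$
The series in (2.1) shows that $J$ decreases under dilations, so $\mu\le\beta+o(1)$. Since $au(x)$ and $bu(y)$ are at most $\mu L$, we obtain
$$|x|\ge\varepsilon^{b+o(1)},\qquad |y|\ge\varepsilon^{a+o(1)}.$$
As $a,b<1$, it follows that $D_xJ,D_yJ\to0$. Now (3.3) gives $\mu\to\beta$, and (3.2) gives $x/(x-y)\to a$. ∎

*Proof of Theorem 1.2.* By Proposition 2.1, $K_\varepsilon-K\to0$ in $C^2$ near $(x_0,y_0)$. Apply the implicit function theorem. ∎

## 4. The critical points of type II

### 4.1. The local count (proof of Theorem 1.3)

Near $(0,y_0)$ use the coordinates
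$$\xi=x\exp\Big(h(x,0)-\rho(0)-\frac ba\big(u(y)-u(y_0)\big)\Big),\qquad\eta=y-y_0.$$
The differential of this change at $(0,y_0)$ is the identity, and $U=-a(t-t_0)$ for a constant $t_0$.

Since $x$ is $\xi$ times a smooth nonvanishing function, (2.3) gives $J+E=\mathcal O(r^3)$ for $r\ge\varepsilon^{1/3}$. Thus $K_\varepsilon$ has the form (2.4), with
$$\varphi_\varepsilon=\frac{a^2(t-t_0)^2}{L},\qquad S(\xi,\eta)=K(x,y).$$
Here $v=K_x$ and $S_{\eta\eta}=K_{yy}$. If $v=0$, the whole Hessian is unchanged, so $M=2\pi(\Lambda_1+\Lambda_2)^{-2}\mathbf M_0$.

By Lemma 3.1, all critical points sufficiently near $(0,y_0)$ satisfy $r\geq\varepsilon^{1/3}$ when $\varepsilon$ is small. It remains to solve
$$\psi_j'=\frac{2a^2(t-t_0)}L+k\,\Pi(\theta_j)r^k+\mathcal O(r^{k+1})=0,\qquad \varepsilon^{1/3}\le r\le\delta'.$$
The hypotheses give $\Pi(\theta_j)\ne0$. Take $\delta'$ small.

If $\Pi(\theta_j)<0$, then $\psi_j'<0$ throughout. If $\Pi(\theta_j)>0$, then $\psi_j''>0$ throughout. In that case $\psi_j'$ tends to $-2a^2/3$ at $r=\varepsilon^{1/3}$, and has a positive lower limit at each fixed $r\le\delta'$. So it has exactly one zero, at which $r\to0$ and
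$$\frac{r^k}{|\ln r|}=\frac{2a^2+o(1)}{k\,\Pi(\theta_j)\,|\ln\varepsilon|}.$$
The logarithm of the left side has $t$-derivative at least $k$, so $r/r_\varepsilon\to1$. Since $x=\xi+O(r^2)$, Lemma 2.2 gives the remaining assertions. ∎

At these points $\mu\to0$, so (2.2) and (2.3) also give $\nabla_y^2K_\varepsilon\to K_{yy}$. The index of the partial gradient is therefore $(-1)^{m_0}$, as used in Remark 1.8.

### 4.2. Convex domains and discs

Here $P$ is variable. The possible limits $(P,y_0)$ are given by the critical points of
$$N(y)=\rho(y)-2\tau g(P,y).$$
For the limits $(x_0,P)$, replace $\tau$ by $1/\tau$. As in [6, Section 5], we study $N$ by rescaling at the boundary and, in a disc, by restricting to a diameter.

Let $\Omega$ be convex. The function
$$y\mapsto(y-x)\cdot\nabla_yg(x,y)=-1-(y-x)\cdot\nabla_yh(x,y)$$
is harmonic in $\Omega$, nonpositive on $\partial\Omega$, and equal to $-1$ at $x$. Hence it is negative, and so
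$$\nabla_yK(x,y)=0\quad\Longrightarrow\quad(y-x)\cdot\nabla\rho(y)<0.\tag{4.1}$$
If also $\nabla_xK=0$, then $(y-x)\cdot(\nabla\rho(y)-\nabla\rho(x))<0$, contrary to Theorem B. This recovers Theorem A. Consequently Theorem 1.3(i) applies at every nondegenerate critical point of $N$. By Proposition 1.1, it suffices to find these points and their Morse indices.

*Proof of Theorem 1.4.* For $P=Q$, the convexity of $\rho$ and (4.1) show that $N$ has no critical point. As $P\to Q$, critical points can approach neither $\partial\Omega$ nor $Q$, since exactly one term of $\nabla N$ is unbounded in each case. By compactness there are none for $P$ near $Q$.

Now let $d\to0$. Then $N\to\rho$ in $C^2_{\rm loc}(\Omega)$. This gives one nondegenerate minimum $y_2(P)\to Q$, and all other critical points must approach $\partial\Omega$.

Let $f$ map the unit disc conformally onto $\Omega$, with $f(0)=Q$ and $f(s)=P$, where $0<s<1$. These maps differ only by rotations of the disc, so the derivatives of $\ln|f'|$ are uniformly bounded. Put $y=f(Y)$ and $Z=(Y-s)/(1-sY)$. Then
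$$\begin{aligned}N&=-\ln(1-|Y|^2)+2\tau\ln|Z|-\ln|f'(Y)|\\
&=-\ln(1-|Z|^2)+2\tau\ln|Z|+2\ln|1+sZ|-\ln|f'(Y)|+\text{const}.\end{aligned}\tag{4.2}$$
Since $|dZ/dY|=(1-|Z|^2)/(1-|Y|^2)$, the first line shows that at a critical point
$$\tau\,\frac{1-|Z|^2}{|Z|}=|Y|+O(1-|Y|).$$
So the critical points approaching $\partial\Omega$ satisfy $|Z|\to\sigma$, where $\sigma\in(0,1)$ solves $\tau(1-\sigma^2)=\sigma$.

As $s\to1$, the derivatives of $Y$ with respect to $Z$ tend to zero locally uniformly. Hence $\nabla_ZN$ converges in $C^1_{\rm loc}(\{0<|Z|<1\})$ to the gradient of
$$N_\infty=-\ln(1-|Z|^2)+2\tau\ln|Z|+2\ln|1+Z|.$$
The angular derivative of $N_\infty$ vanishes only for real $Z$, and on the real axis $\frac12N_\infty'=(1-Z^2)^{-1}+\tau/Z$. Its only critical point is therefore $-\sigma$. There the radial second derivative is negative, the angular one is positive, and the mixed one is zero.

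So $N$ has exactly one further critical point $y_1(P)$, a nondegenerate saddle. At this point $Y\to1$, whence $|y_1(P)-P|\to0$. ∎

*Proof of Theorem 1.5.* Take the unit disc and $P=s\in[0,1)$, and use (4.2) with $f=\mathrm{id}$. For $s=0$ there is no critical point. For $s>0$, the identity
$$|Z|^2=1-\frac{(1-s^2)(1-|y|^2)}{|1-sy|^2}$$
shows that critical points are real, and that the angular second derivative of $N$ is positive for $y>0$. The mixed derivative vanishes there by symmetry. On the real axis,
$$\tfrac12N'(y)=\frac y{1-y^2}-\frac{\tau(1-s^2)}{(s-y)(1-sy)}.$$
Its zeros lie in $(0,s)$. On this interval it has the sign of $T_s(y)-\tau$, where
$$T_s(y)=\frac{y(s-y)(1-sy)}{(1-y^2)(1-s^2)}=\frac y{1-y^2}\Big(\frac{s(1-y)^2}{1-s^2}-\frac{y(1-s)}{1+s}\Big).$$
The last expression increases strictly with $s$ and tends to $\infty$ as $s\to1$. Thus $\max_{[0,s]}T_s$ increases continuously and strictly from $0$ to $\infty$. It equals $\tau$ at a unique $\bar s$, and there is no critical point for $s<\bar s$.

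For $s>\bar s$, the cubic
$$y(s-y)(1-sy)-\tau(1-s^2)(1-y^2)$$
is negative at $0$ and $s$, positive somewhere between them, and positive for large $y$. Hence it has three simple roots, exactly two of which, $y_2<y_1$, lie in $(0,s)$. The point $y_2$ is a nondegenerate minimum of $N$, and $y_1$ is a nondegenerate saddle. Since $T_s\to\infty$ pointwise as $s\to1$, we have $y_2\to0$ and $y_1\to1$.

Set $d_1=R(1-\bar s)$, and define $d_2$ in the same way from $1/\tau$. ∎

## 5. The existence of critical points of type III

### 5.1. The change of variables

Guided by Lemma 3.1, write
$$x=z(a+w),\qquad y=z(w-b).$$
Thus $z=x-y$, and $(z,w)\to0$ along critical points of type III. The variable $w=(bx+ay)/(x-y)$ is a normalized version of the combination $x+\tau y$ used in [6]. We have
$$U=-\ln|z|-\kappa-c,\qquad c=\rho(0)+a\ln a+b\ln b,$$
where
$$\kappa(z,w)=a\ln\Big|1+\frac wa\Big|+b\ln\Big|1-\frac wb\Big|+ah(x,0)+bh(y,0)-\rho(0).$$
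The function $\kappa$ is smooth near the origin and vanishes there. Therefore
$$\xi=ze^{\kappa},\qquad \eta=w$$
is a local change of coordinates whose differential at the origin is the identity. In these coordinates $U=-t-c$ and $\ln|x-y|=t-\kappa$. Completing the square gives the exact identity
$$K+\frac{U^2}L=\frac{(t-t_\varepsilon)^2}L+S+\text{const},\qquad S=W-2\beta\kappa,\qquad t_\varepsilon=-c-\beta L.\tag{5.1}$$
Note that $ae^{t_\varepsilon}=(a/b)^be^{-(1-\beta)\rho(0)}\varepsilon^\beta=C_\tau\varepsilon^\beta$, so $e^{t_\varepsilon}=\ell$.

Both $x$ and $y$ are $\xi$ times smooth nonvanishing functions. Hence (2.3) gives $J+E=\mathcal O(r^3)$ for $r\ge\varepsilon^{1/3}$. Expanding the two logarithms in $\kappa$, we find
$$S(0,w)=S(0)+\operatorname{Re}w^2+O(|w|^3).\tag{5.2}$$
So Lemma 2.2 applies to $K_\varepsilon$, with $\varphi_\varepsilon'=2(t-t_\varepsilon)/L$ and $m_0=1$.

By Lemma 3.1, type III critical points have $r=\varepsilon^{\beta+o(1)}$. Since $\beta\le1/4$, all of them lie in the region
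$$\varepsilon^{1/3}\le r\le\varepsilon^{\beta/2},\qquad|w|\le\delta.$$
In this range of $r$, any function of the form
$$\frac{2(t-t_\varepsilon)}L+\mathcal O(r)\tag{5.3}$$
has positive $t$-derivative and changes sign, because $L\varepsilon^{\beta/2}\to0$. It therefore has exactly one zero in $t$. At this zero $t-t_\varepsilon=O(Lr)=o(1)$, and so
$$r=\ell\,\big(1+O(L\ell)\big).\tag{5.4}$$

### 5.2. Proof of Theorem 1.6

*Parts 1 and 2.* By (2.5), $\partial_t\widetilde F_\varepsilon$ has the form (5.3). So every critical point satisfies (5.4). It also has $w=O(r)$, whence
$$x=a\xi+O(r^2),\qquad y=-b\xi+O(r^2).\tag{5.5}$$
The Hessian in $w$ has a negative eigenvalue. This proves part 1.

Eliminating $t$ leaves a smooth function of $\theta$ on the circle. Its maximum and minimum give two critical points. If they are isolated, their indices on the circle are $-1$ and $+1$. The eliminated variables multiply both by $-1$. This proves part 2.

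*Part 3.* We use an elementary case of the isolating block argument of Conley and Zehnder [3]. For a small fixed $\delta_0>0$, put
$$q=(t-t_\varepsilon,\ \operatorname{Re}w/\delta_0,\ \operatorname{Im}w/\delta_0),\qquad \mathcal T=\{(\theta,q):q\in[-1,1]^3\}.$$
By (5.1) and (5.2), for small $\varepsilon$ the quantity $q_i\partial_{q_i}K_\varepsilon$ on the faces $|q_i|=1$ is positive for $i=1,2$ and negative for $i=3$. The same holds for any $\Phi$ sufficiently close to $K_\varepsilon$ in $C^1(\mathcal T)$.

Suppose that $\Phi$ has at most one critical point in $\mathcal T$. Choose a smooth vector field $V$ that vanishes at this point, satisfies $d\Phi(V)<0$ elsewhere, and crosses the faces in the same directions as $-\nabla\Phi$. Such a field is obtained by smoothing $-\nabla\Phi$ away from the critical point and multiplying by a positive factor that decays rapidly there. Fix a slice $\theta=\theta_0$ containing no critical point, and let $n\in\mathbb N$.

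Follow the orbit of $(\theta_0,q)$ forward until time $n$ or until $|q_3|=1$, whichever comes first. Call the final $q$-coordinate $q^+$. Follow it backward until time $-n$ or until $\max(|q_1|,|q_2|)=1$, obtaining $q^-$. Both arcs stay in $\mathcal T$, and transversality makes $q^\pm$ continuous in $q$.

The $i$-th component of the map $q\mapsto(q_1^-,q_2^-,q_3^+)$ equals $\pm1$ on the face $q_i=\pm1$. By the Poincaré–Miranda theorem the map has a zero, and the corresponding orbit stays in $\mathcal T$ during $[-n,n]$. Letting $n\to\infty$ gives a complete orbit in $\mathcal T$ through a noncritical point. Its forward and backward limit sets consist of critical points at two different levels of $\Phi$. This is a contradiction. ∎

## 6. The exact multiplicity of type III critical points

*Proof of Theorem 1.7.* We compute the vector $v$ and the matrix $M$ of Lemma 2.2. Put
$$p=\pi\nabla\mathcal R_\Omega(0),\qquad A=\nabla_x^2h(0,0),\qquad B=\nabla_x\nabla_yh(0,0).$$
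Since $h$ is symmetric, so is $B$. Writing $O_3$ for terms of order at least three,
$$h(x,y)=\rho(0)+p\cdot(x+y)+\tfrac12A[x]+\tfrac12A[y]+Bx\cdot y+O_3.$$
Substitution in $S=W-2\beta\kappa$, using $a^2+\beta=a$ and $b^2+\beta=b$, gives
$$S=S(0)+\operatorname{Re}w^2+(1-\beta)\big(2p\cdot(ax+by)+aA[x]+bA[y]\big)+B[ax+by]+O_3.$$
Now $ax+by=(a-b)z+zw$ and $1-\beta=a^2+ab+b^2$. Hence
$$\begin{aligned}S={}&S(0)+2(a^3-b^3)\,p\cdot z+\operatorname{Re}\big(w^2+2(1-\beta)\bar pzw\big)\\&+(a^4+a^2b^2+b^4)A[z]+(a-b)^2B[z]+O_3.\end{aligned}\tag{6.1}$$
Thus
$$v=2\pi(a^3-b^3)\nabla\mathcal R_\Omega(0),$$
which is nonzero precisely in case 1.

If $v=0$, the origin is a critical point of $S$, so its Hessian is the same in the coordinates $(z,w)$ and $(\xi,w)$. Then $\frac12M[z]$ is the critical value in $w$ of the quadratic part of (6.1), attained at $w=-(1-\beta)\bar pz$. Since $\operatorname{Re}\big((\bar pz)^2\big)=2(p\cdot z)^2-|p|^2|z|^2$, we get
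$$\tfrac12M=(a^4+a^2b^2+b^4)A+(a-b)^2B-(1-\beta)^2\big(2p\otimes p-|p|^2I\big).$$
As $a-b=a^2-b^2$, this reads
$$\tfrac12M=\tfrac{3\pi}8\widetilde{\mathbf M}+\tfrac9{16}|p|^2I\quad\text{in case 2},\qquad \tfrac12M=2\pi b^4\,\overline{\mathbf M}\quad\text{in case 3}.$$

So Lemma 2.2(2) applies in all three cases, and the vectors $e^{i\theta_j}$ are exactly those listed in the theorem. Each $\psi_j'$ has the form (5.3). It therefore has exactly one zero, and $\psi_j''>0$ there. This proves the count and the nondegeneracy. The Morse index is $1$ at the minima of $\Pi$ and $2$ at its maxima.

Inserting (5.4) into (2.6) gives
$$r=\ell-\tfrac12L\,(v\cdot e^{i\theta_j})\,\ell^2+O(L^2\ell^3)$$
for both $k=1$ and $k=2$. Together with $\theta=\theta_j+O(\ell)$, $L=|\ln\varepsilon|+O(1)$ and (5.5), this proves (1.1). The assertion about exchanging $x$ and $y$ follows from (1.1).

Finally, let $\Omega$ be a disc centred at $0$. Rotations act on our coordinates by translating $\theta$, so $K_\varepsilon$ does not depend on $\theta$. The eliminations of $w$ and $t$ in Section 5.2 show that the critical set is one circle $\{t=t_*,\,w=w_*\}$, with invertible Hessian in $(t,w)$. Complex conjugation preserves this circle, so $w_*$ is real. Hence $y/x=(w_*-b)/(w_*+a)<0$. ∎

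## Appendix. The expansion of the Green function

Uniform expansions of this kind are due to Maz'ya and Movchan [10]. The maximum principle argument below is also the one used in [6, Appendix A].

*Proof of Proposition 2.1.* On $|x|=\varepsilon$ we have $u(x)=L+\rho(0)-h(x,0)$. Hence $0<u\le L+C\varepsilon$ in $\Omega_\varepsilon$. Define
$$\omega(x,y)=2\pi H_{\Omega_\varepsilon}(x,y)-h(x,y)-\frac{u(x)u(y)}L+\ln\Big|1-\frac{\varepsilon^2}{x\bar y}\Big| .$$
This function is symmetric and harmonic in each variable in $\Omega_\varepsilon$. For $|x|=\varepsilon$ its last term equals $\ln|x-y|-\ln|y|$. Its boundary values are therefore
$$\omega(x,y)=\begin{cases}\ln\big|1-\varepsilon^2/(x\bar y)\big|,&x\in\partial\Omega,\\[1mm] h(0,y)-h(x,y)+\dfrac{u(y)}L\big(h(x,0)-\rho(0)\big),&|x|=\varepsilon.\end{cases}$$
Both expressions are $O(\varepsilon)$, and their $y$-gradients are $O(\varepsilon/|y|)$, uniformly for $y\in\Omega_\varepsilon$. Apply the maximum principle in $x$ to $\omega$ and to $\nabla_y\omega$. By symmetry we obtain
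$$|\omega|+|x||\nabla_x\omega|+|y||\nabla_y\omega|\le C\varepsilon .$$
Since $E=a^2\omega(x,x)+b^2\omega(y,y)+2\beta\omega(x,y)$, this proves (2.2).

The sum $J+E$ is formed in the same way from $\omega-\ln|1-\varepsilon^2/(x\bar y)|$. This function is harmonic in each variable and is $O(\varepsilon)$ for $|x|,|y|\ge\sqrt\varepsilon$. Interior estimates on discs of radii comparable to $|x|$ and $|y|$ give (2.3). ∎
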